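\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Reverse plane partitions of skew $d$-complete posets and ribbon expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathcal{P}}
\newcommand\DD{\mathcal{D}}
\newcommand\II{\mathcal{I}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\RPP{\operatorname{RPP}}
\newcommand\In{\operatorname{In}}
\newcommand\Out{\operatorname{Out}}
\newcommand\rk{\operatorname{rk}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Pf{\operatorname{Pf}}
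\newcommand\tR{\widetilde{R}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\qand{\qquad\mbox{and}\qquad}

\begin{document}

\begin{abstract}
Hwang, Kim, Yoo and Yun proved two conjectures of Morales, Pak and Panova on skew staircase shapes: the generating function for reverse plane partitions and the number of pleasant diagrams are given by determinants of the same quantities for zigzag ribbons. By a theorem of Naruse and Okada, the hook length formula from which these conjectures arose holds for every skew $d$-complete poset.

In this paper both determinantal formulas are extended to that whole range. We expand the multivariate generating function for reverse plane partitions of any skew $d$-complete poset in the generating functions for its ribbons, and we determine the minuscule heaps all of whose convex subsets have such an expansion. For a connected skew $d$-complete poset the expansion is a single determinant, a single Pfaffian, a quadratic form, or the Cartan cubic in $27$ variables. A dual expansion gives the numbers of pleasant diagrams and of excited diagrams.
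\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Naruse's hook length formula \cite{Naruse} counts the standard Young tableaux of a skew shape $\lm$ by a sum over excited diagrams. One of its $q$-analogs, due to Morales, Pak and Panova \cite{MPP1}, is
\begin{equation}\label{eq:MPP}
R_\lm(q):=\sum_{\pi\in\RPP(\lm)}q^{|\pi|}=\sum_{S\in\PP(\lm)}\prod_{u\in S}\frac{q^{h(u)}}{1-q^{h(u)}}.
\end{equation}
Here $\RPP(\lm)$ is the set of \emph{reverse plane partitions} (RPPs), $\PP(\lm)$ is the set of \emph{pleasant diagrams}, and $h(u)$ is the hook length. Terms that are not explained here are defined in Section~\ref{sec:prelim}.

Put $p(\lm)=|\PP(\lm)|$ and $\delta_n=(n-1,n-2,\dots,1)$. For the zigzag ribbon $Z_m=\delta_{m+2}/\delta_m$, the numerator of $R_{Z_m}(q)$ is a $q$-Euler number, and $p(Z_m)$ is $2^{m+2}$ times a little Schr\"oder number. Morales et al.~\cite{MPP2} conjectured the following two formulas. They were proved by Hwang, Kim, Yoo and Yun, and the second one independently by Guo, Zhao and Zhong \cite{GZZ}.

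\begin{thm}\cite[Theorems 1.1 and 1.2]{HKYY}\label{thm:HKYY}
For $n,k\ge1$,
\begin{align*}
p(\delta_{n+2k}/\delta_n)&=2^{\binom k2}\det\bigl(p(Z_{n+i+j-2})\bigr)_{i,j=1}^k,\\
R_{\delta_{n+2k}/\delta_n}(q)&=q^{-\frac{k(k-1)(6n+8k-1)}6}\det\bigl(R_{Z_{n+i+j-2}}(q)\bigr)_{i,j=1}^k.
\end{align*}
\end{thm}

Hwang et al.~\cite[Section 6]{HKYY} extended these formulas to the skew shapes whose Kreiman decomposition satisfies two conditions. The model for such results is the ribbon determinant of Lascoux and Pragacz \cite{LP} for Schur functions, generalized by Hamel and Goulden \cite{HG} and, as a Pfaffian for $Q$-functions, by Hamel \cite{Hamel}. Foley and King \cite{FK} proved the last two identities with the general weights of Macdonald's ninth variation \cite{Macdonald}. Recently Adilzhan and Yeliussizov \cite{AY1,AY2} found ribbon determinants for flagged Schur functions and flagged Grothendieck polynomials. An RPP becomes a flagged tableau when $i$ is added to its $i$th row, so \cite{FK,AY1} also yield determinants for RPPs.

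All of these results concern ordinary or shifted diagrams. The hook length formula has a wider range: Naruse and Okada \cite{NO} proved a multivariate form of \eqref{eq:MPP} for every \emph{skew $d$-complete poset}, that is, for $Q=P\setminus F$ with $P$ one of Proctor's $d$-complete posets and $F$ an ideal. Apart from ordinary and shifted diagrams, the $d$-complete posets include the minuscule posets of types $E_6$ and $E_7$ and infinite families attached to Kac--Moody root systems. The purpose of this paper is to extend Theorem~\ref{thm:HKYY} to all skew $d$-complete posets. Some definitions are needed first.

A skew $d$-complete poset $Q$ is a \emph{minuscule heap}. In particular each $u\in Q$ has a \emph{color} $c(u)$, which is a vertex of a graph $\Gamma$. In a Young diagram the colors are the diagonals. Let $S\subseteq Q$ be convex. For $f:S\to\ZZ$ we write $z^f=\prod_{u\in S}z_{c(u)}^{f(u)}$. An RPP of $S$ is an order-preserving map $\pi:S\to\NN=\{0,1,\dots\}$, and
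\[
R_S(z)=\sum_{\pi\in\RPP(S)}z^\pi.
\]
If $S$ has $n_i(S)$ elements of color $i$, its \emph{rank} is
\[
\rk(S)=\sum_i n_i(S)^2-\sum_{\{i,j\}\text{ an edge of }\Gamma}n_i(S)n_j(S).
\]
A \emph{ribbon} is a convex set of rank $1$. In a Young diagram the ribbons are the border strips. We call a minuscule heap \emph{positive} if each of its nonempty convex subsets has positive rank. Every skew $d$-complete poset is positive (Proposition~\ref{prop:positive}).

An \emph{inner} (resp.~\emph{outer}) \emph{decomposition} of $Q$ is a set $\DD=\{S_1,\dots,S_k\}$ of ribbons which are ideals (resp.~filters) of $Q$ and satisfy $n_i(S_1)+\dots+n_i(S_k)=n_i(Q)$ for all $i$. The ribbons may overlap. The sets of these decompositions are denoted by $\In(Q)$ and $\Out(Q)$. Take variables $\xi_i$ such that $\xi_i\xi_j=-\xi_j\xi_i$ if $i$ and $j$ are adjacent, and $\xi_i\xi_j=\xi_j\xi_i$ otherwise. Let $\xi_S$ be the product of the $\xi_{c(u)}$ along a linear extension of $S$. The \emph{sign} of $\DD$ is defined by
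\[
\xi_{S_1}\cdots\xi_{S_k}=\sgn(\DD)\,\xi_Q.
\]
By Lemma~\ref{lem:dec}, the order of the factors does not matter and $k=\rk(Q)$.

A positive heap has a \emph{grading}, that is, a function $r:Q\to\ZZ$ which increases by $1$ along every cover relation (Lemma~\ref{lem:graded}). A \emph{depth function} is a map $d:Q\to\NN$ which vanishes on the minimal elements and for which $r(u)-2d(u)$ depends only on $c(u)$. One example is $d(u)=(r(u)-r(u_0))/2$, where $u_0$ is the lowest element of $Q$ with the color of $u$. We write $d_S$ for the restriction of $d$ to $S$, and put
\[
\tR_S(z)=\sum_{\pi}z^{\pi+d_S},
\]
summed over the order-preserving maps $\pi:S\to\ZZ$ with $\pi\ge-d_S$.

\begin{thm}\label{thm:main}
Let $Q$ be a skew $d$-complete poset, or more generally a positive heap, and let $d$ be a depth function on $Q$. Then
\begin{align}
z^{d}R_Q(z)&=\sum_{\DD\in\In(Q)}\sgn(\DD)\prod_{I\in\DD}z^{d_I}R_I(z),\label{eq:inner}\\
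z^{d}R_Q(z)&=\sum_{\DD\in\Out(Q)}\sgn(\DD)\prod_{J\in\DD}\tR_J(z).\label{eq:outer}
\end{align}
\end{thm}

Positivity cannot be dropped: every other minuscule heap has a convex subset with no decomposition at all. Moreover, the theorem holds with generic weights, and then the factors in \eqref{eq:inner} are algebraically independent, so that the expansion is unique. See Proposition~\ref{prop:sharp}.

The root system of a $d$-complete poset can be infinite. Nevertheless only four kinds of polynomials occur in Theorem~\ref{thm:main}. Since $R_Q$ is multiplicative over connected components, it is enough to treat connected $Q$.

\begin{thm}\label{thm:forms}
Let $Q$ be a connected skew $d$-complete poset of rank $k$. Regard the right-hand side of \eqref{eq:inner} or \eqref{eq:outer} as a polynomial in variables $Y_S$, one for the factor of each ribbon $S$. Up to sign, this polynomial is obtained from one of the following forms by replacing each variable with $0$ or with some $\pm Y_S$:
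\begin{itemize}
\item the determinant of order $k$;
\item the Pfaffian of order $2k$;
\item a quadratic form $y_1y_2+y_3y_4+\dots+y_{2m-1}y_{2m}$, if $k=2$;
\item the Cartan cubic, which has $27$ variables and $45$ terms, if $k=3$.
\end{itemize}
In particular, it is a determinant or a Pfaffian whenever $k\ge4$.
\end{thm}

Let $p(P/F)$ and $e(P/F)$ be the numbers of pleasant and of excited diagrams. For a color $i$, let $1-a_i$ be the number of elements that lie above the highest element of color $i$ and have a color adjacent to $i$. We write $z=t^a$ for the substitution $z_i=t^{a_i}$.

\begin{thm}\label{thm:pleasant}
Let $Q=P\setminus F$ be a skew $d$-complete poset with a depth function $d$, and let $N=\sum_{u\in Q}a_{c(u)}d(u)$. Then the series below converge, and
\begin{align}
p(P/F)&=2^{N}\sum_{\DD\in\Out(Q)}\sgn(\DD)\prod_{J\in\DD}\tR_J(2^{-a}),\label{eq:p}\\
e(P/F)&=\sum_{\DD\in\Out(Q)}\sgn(\DD)\prod_{J\in\DD}e\bigl(P/(P\setminus J)\bigr).\label{eq:e}
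\end{align}
\end{thm}

For skew staircases, \eqref{eq:p} and \eqref{eq:outer} are the two formulas of Theorem~\ref{thm:HKYY}. For ordinary skew shapes, \eqref{eq:e} is the determinant for excited diagrams in \cite{MPP2}. Unlike those in \eqref{eq:inner} and \eqref{eq:e}, the factors in \eqref{eq:p} depend on $d$. They cannot in general be replaced by numbers of pleasant diagrams, see Example~\ref{ex:pleasant}.

The proofs use neither lattice paths nor the classification of $d$-complete posets. We let a nilpotent Lie algebra act on the ideals of $Q$, as in the constructions of Wildberger \cite{Wildberger} and Green \cite{Green}, with the signs of Frenkel and Kac \cite{FrenkelKac}. Theorem~\ref{thm:main} then arises in the same way as the classical expression of Pl\"ucker coordinates as minors on a big cell. Sums over orthogonal sets of roots in finite root systems, like those in Theorem~\ref{thm:forms}, were studied for other purposes by Green and Xu \cite{GX}.

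The sections are arranged in the following way. Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:ribbons} establishes the basic properties of ribbons and positive heaps. Theorems~\ref{thm:main} and \ref{thm:forms} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:pleasant} in Section~\ref{sec:pleasant}. In Section~\ref{sec:shifted} we write out the Pfaffian for shifted skew shapes and recover Theorem~\ref{thm:HKYY}.

\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions for heaps, roots and diagrams.

\subsection{Minuscule heaps and $d$-complete posets}

Let $\Gamma$ be a finite simple graph and $Q$ a finite poset with a coloring $c:Q\to\Gamma$. Two elements of $Q$ are \emph{neighbors} if their colors are adjacent. We call $Q$ a \emph{minuscule heap} if the following hold.
\begin{itemize}
\item[(H1)] Elements with equal or adjacent colors are comparable. If $v$ covers $u$, then $u$ and $v$ are neighbors.
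\item[(H2)] If $u<u'$ are consecutive elements of the same color, then exactly two of their neighbors lie between them.
\end{itemize}
It is \emph{$d$-complete} if in addition
\begin{itemize}
\item[(H3)] the lowest element of each color has at most one neighbor below it.
\end{itemize}
These conditions describe the heaps of the minuscule and the dominant minuscule elements of simply-laced Weyl groups \cite{Stembridge}. The latter heaps are the $d$-complete posets with their standard coloring \cite{Proctor,Stembridge}, see also \cite[Section 2]{NO}. We have reversed the order used in those papers, so that the corner cell of a Young diagram is its least element. Only (H1)--(H3) are used below.

\begin{exam}\label{ex:shapes}
Order cells by $(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. A Young diagram is $d$-complete with $c(i,j)=j-i$ and $\Gamma$ a path. The shifted diagram $\{(i,j):i\le j<i+\lambda_i\}$ of a strict partition $\lambda$ is $d$-complete with $c(i,j)=j-i$ for $j>i$, and with $c(i,i)=0$ for odd $i$ and $c(i,i)=0'$ for even $i$. Here $\Gamma$ is the path $1,2,3,\dots$ with both $0$ and $0'$ joined to $1$.
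\end{exam}

An \emph{ideal} is a downward closed subset and a \emph{filter} is an upward closed subset. The convex subsets are the differences $I'\setminus I$ of ideals $I\subseteq I'$. Conditions (H1) and (H2) pass to convex subsets and to the dual poset, and so does positivity. By (H1), the product $\xi_S$ is independent of the linear extension.

Define $\Lambda_i\in\ZZ$ by the condition that the lowest element of color $i$ has $1-\Lambda_i$ neighbors below it, and put $\Lambda_i=0$ if the color does not occur. Thus (H3) says that $\Lambda_i\ge0$ for all $i$. By (H2),
\begin{equation}\label{eq:count}
\text{the $m$th lowest element of color $i$ has exactly $2m-1-\Lambda_i$ neighbors below it.}
\end{equation}

\subsection{Roots and hooks}

Let $L$ be the free abelian group on symbols $\alpha_i$, $i\in\Gamma$, ordered coefficientwise. Define a symmetric bilinear form on $L\oplus\ZZ\Lambda$ as follows: $(\alpha_i,\alpha_j)$ is $2$ if $i=j$, is $-1$ if $i$ and $j$ are adjacent, and is $0$ otherwise, while $(\Lambda,\alpha_i)=\Lambda_i$ and $(\Lambda,\Lambda)=0$. The \emph{content} of $S\subseteq Q$ is $\beta_S=\sum_i n_i(S)\alpha_i$, so that $\rk(S)=(\beta_S,\beta_S)/2$. An ideal $I$ consists of the $n_i(I)$ lowest elements of each color $i$. Hence two ideals satisfy $I\subseteq I'$ if and only if $\beta_I\le\beta_{I'}$.

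If $(\gamma,\gamma)=2$, put $s_\gamma(x)=x-(x,\gamma)\gamma$. The Coxeter group $W$ of $\Gamma$ acts through the isometries $s_i=s_{\alpha_i}$. The set $\Phi$ of \emph{roots} is the union of the orbits of the $\alpha_i$. We use the following facts from \cite[Chapter 5]{Humphreys}. Every root is positive or negative, and $\Phi$ is stable under $s_\gamma$ for $\gamma\in\Phi$. A word $w=s_{i_n}\cdots s_{i_1}$ is reduced if and only if all the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are positive. In that case the positive roots $\gamma$ with $w^{-1}\gamma<0$ are the roots $s_{i_n}\cdots s_{i_{j+1}}\alpha_{i_j}$.

For an ideal $I$ let $\omega_I=\Lambda-\beta_I$. If $u$ is minimal in $Q\setminus I$ and has color $i$, then \eqref{eq:count} gives
\begin{equation}\label{eq:step}
(\omega_I,\alpha_i)=1\qand\omega_{I\cup\{u\}}=s_i\omega_I.
\end{equation}
Let $u_1,\dots,u_n$ be a linear extension of $I$ with colors $i_1,\dots,i_n$. Put $w_I=s_{i_n}\cdots s_{i_1}$, so that $\omega_I=w_I\Lambda$. The \emph{hook} of $u_j$ in $I$ is the root
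\[
h_I(u_j)=s_{i_n}\cdots s_{i_{j+1}}\alpha_{i_j}.
\]
By (H1), it does not depend on the linear extension. We write $z^\gamma=\prod_i z_i^{\gamma_i}$ for $\gamma=\sum_i\gamma_i\alpha_i$. For a $d$-complete poset $P$, the monomials $z^{h_P(u)}$ are the hook monomials of \cite{NO}.

\begin{lem}\label{lem:hooks}
Let $I$ be an ideal of a $d$-complete poset. Each hook $\gamma$ of $I$ is a positive root with $(\omega_I,\gamma)=-1$. Every other positive root $\gamma$ satisfies $(\omega_I,\gamma)\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:step}, the root $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ has inner product $1$ with $\Lambda$. It is positive because all $\Lambda_i\ge0$. So the word for $w_I$ is reduced, and the hooks are the positive roots that $w_I^{-1}$ makes negative. Now use $(\omega_I,\gamma)=(\Lambda,w_I^{-1}\gamma)$ and $w_I^{-1}h_I(u_j)=-s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$.
\end{proof}

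\subsection{Excited diagrams and pleasant diagrams}

Let $F$ be an ideal of a $d$-complete poset $P$. An \emph{excited diagram} of $P/F$ is the image of a color-preserving map $\varphi:F\to P$ such that $u<v$ implies $\varphi(u)<\varphi(v)$. Such a map is injective by (H1). A \emph{pleasant diagram} is a subset of $P$ that is disjoint from some excited diagram, and $\PP(P/F)$ is the set of pleasant diagrams.

In \cite{MPP1,NO} the excited diagrams are generated from $F$ by moves. A move replaces an element with the next one of its color, provided that neither this element nor the two neighbors in between belong to the diagram. The two definitions agree. Indeed, moves preserve our condition. Conversely, $\varphi(u)\ge u$ for all $u$, and if $u$ is minimal with $\varphi(u)\ne u$, then $\varphi(u)$ can be lowered by the reverse of a move.

\section{Ribbons and positive heaps}\label{sec:ribbons}

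In this section $Q$ is a minuscule heap. We first show that a quadratic function recognizes the contents of ideals. For $\gamma\in L$ put
\[
\Delta(\gamma)=\tfrac12(\gamma,\gamma)-(\Lambda,\gamma).
\]

\begin{lem}\label{lem:box}
If $0\le\gamma\le\beta_Q$, then $\Delta(\gamma)\ge0$. Equality holds if and only if $\gamma$ is the content of an ideal.
\end{lem}

\begin{proof}
Let $S$ consist of the $\gamma_i$ lowest elements of each color $i$. By \eqref{eq:count}, the number of pairs of neighbors $v<u$ with $u\in S$ is
\[
\sum_i\sum_{m=1}^{\gamma_i}(2m-1-\Lambda_i)=\sum_i\gamma_i^2-(\Lambda,\gamma).
\]
By (H1), the number of these pairs with $v\in S$ is the sum of $\gamma_i\gamma_j$ over the edges of $\Gamma$. Hence $\Delta(\gamma)$ is the number of pairs of neighbors $v<u$ with $u\in S$ and $v\notin S$. Every cover relation joins two neighbors, so this number is $0$ exactly when $S$ is an ideal.
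\end{proof}

Applying the lemma to $Q$ and to its dual, we see that the rank is linear on ideals $I$ and on filters $J$:
\begin{equation}\label{eq:linear}
\rk(I)=\sum_i\Lambda_i\,n_i(I)\qand\rk(J)=\sum_i a_i\,n_i(J).
\end{equation}
We also record that, for an ideal $I$ and $\gamma\in L$,
\begin{equation}\label{eq:shift}
\Delta(\beta_I+\gamma)=\tfrac12(\gamma,\gamma)-(\omega_I,\gamma).
\end{equation}

\begin{lem}\label{lem:dec}
Let $\beta_1,\dots,\beta_k$ be contents of ribbon ideals of $Q$ with $\beta_1+\dots+\beta_k=\beta_Q$. Then they are pairwise orthogonal, and in particular distinct. Moreover $k=\rk(Q)$, and every partial sum is the content of an ideal. The same holds with filters in place of ideals.
\end{lem}

\begin{proof}
Since $\Delta(\beta_j)=0$ for all $j$, every set $B\subseteq\{1,\dots,k\}$ satisfies
\[
\Delta\Bigl(\sum_{j\in B}\beta_j\Bigr)=\sum_{j,l\in B,\ j<l}(\beta_j,\beta_l).
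\]
Taking $|B|=2$ in Lemma~\ref{lem:box} gives $(\beta_j,\beta_l)\ge0$. These numbers add up to $\Delta(\beta_Q)=0$, so they all vanish. It follows that $(\beta_Q,\beta_Q)=2k$ and that $\Delta$ vanishes on every partial sum. The statement for filters is the dual one.
\end{proof}

Monomials in the $\xi_i$ of degrees $\gamma,\delta\in L$ commute up to the sign $(-1)^{(\gamma,\delta)}$. By Lemma~\ref{lem:dec}, the sign of a decomposition is therefore well defined.

\begin{prop}\label{prop:positive}
Every skew $d$-complete poset is positive.
\end{prop}

\begin{proof}
Let $I\subsetneq I'$ be ideals of a $d$-complete poset and let $w=w_I^{-1}w_{I'}$. Then $\beta_{I'\setminus I}=w_I(\Lambda-w\Lambda)$. Hence $w\Lambda\ne\Lambda$ and $\rk(I'\setminus I)=(\Lambda,\Lambda-w\Lambda)$. For a reduced word $w=s_{i_n}\cdots s_{i_1}$ we have
\[
\Lambda-w\Lambda=\sum_{j=1}^n b_j\alpha_{i_j},\qquad b_j=(\Lambda,s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j})\ge0.
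\]
If $b_j$ is the first nonzero coefficient, then $s_{i_1},\dots,s_{i_{j-1}}$ fix $\Lambda$, and so $b_j=\Lambda_{i_j}$. Thus $\rk(I'\setminus I)\ge b_j^2>0$.
\end{proof}

The next lemma is well known for $d$-complete posets \cite{Proctor,Stembridge}. It also follows from positivity alone.

\begin{lem}\label{lem:graded}
Let $Q$ be a positive heap. Then its colors induce a forest in $\Gamma$, and $Q$ has a grading $r$. The parity of $r(u)$ depends only on $c(u)$, and it is different for adjacent colors.
\end{lem}

\begin{proof}
We first show that a connected positive heap $C$ has a ribbon filter in which all its colors occur. Let $u$ be the highest element of some color and let $J=\{v\in C:v\ge u\}$. In the heap $J$ the color $c(u)$ occurs once and has $\Lambda_{c(u)}=1$, and every other color has $\Lambda_i\le0$. So $\rk(J)\le1$ by \eqref{eq:linear}, and $J$ is a ribbon. If two ribbon filters $J$ and $J'$ meet, then \eqref{eq:linear} gives $\rk(J\cup J')=2-\rk(J\cap J')\le1$, so $J\cup J'$ is a ribbon. The filters $J$ obtained from two adjacent colors meet. Since $C$ is connected, the union of all these filters is the required ribbon.

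We now use induction on $|Q|$. Let $u$ be a maximal element, of color $i$, and let $Q'=Q\setminus\{u\}$.

Suppose that $Q'$ has elements of color $i$, and let $u'$ be the highest one. The set of colors is unchanged. Each element covered by $u$ is one of the two neighbors between $u'$ and $u$. If $u$ covers both, then they are incomparable, and hence both cover $u'$. So a grading of $Q'$ extends to $Q$.

Suppose that the color $i$ does not occur in $Q'$. Let $C$ be a component of $Q'$ and let $J\subseteq C$ be the ribbon found above. The filter $J\cup\{u\}$ has rank $2-b$, where $b$ is the number of neighbors of $u$ in $J$. Hence $b\le1$, and at most one color of $C$ is adjacent to $i$. By (H1), different components of $Q'$ have no equal or adjacent colors. So the colors of $Q$ induce a forest. Also, $u$ covers at most one element of each component, so the gradings of the components can be shifted and extended to $u$.

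The last assertion holds because a forest is bipartite and cover relations join adjacent colors.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:forms}}\label{sec:proofs}

The argument has three stages. In Section~\ref{sec:operators} we attach to each positive root an operator on the span of the ideals, and we compute the commutators. In Section~\ref{sec:weights} we realize the generating functions of all ideals as the coordinates of one vector $g\cdot1$ and factor the operator $g$. This gives the expansion with arbitrary weights. The two theorems are deduced in Sections~\ref{sec:proof1} and \ref{sec:proof2}. Throughout, $Q$ is a positive heap with a grading $r$.

\subsection{Root operators}\label{sec:operators}

By a \emph{monomial} we mean a product of the $\xi_i$ with a sign. There are exactly two monomials of each degree $\gamma\ge0$. Let $V$ be the $\QQ$-span of the monomials $\xi_I$ for the ideals $I$ of $Q$, where $\xi_\emptyset=1$. If the degree $\gamma$ of a monomial $m$ is a positive root, define an operator $T(m)$ on $V$ by
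\[
T(m)\,\xi_I=\begin{cases}\xi_I\,m&\text{if $\beta_I+\gamma$ is the content of an ideal,}\\0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:box} and \eqref{eq:shift},
\begin{equation}\label{eq:criterion}
\text{if $\beta_I+\gamma\le\beta_Q$, then $(\omega_I,\gamma)\le1$, with equality if and only if $T(m)\xi_I\ne0$.}
\end{equation}

\begin{lem}\label{lem:bracket}
Let $m$ and $m'$ be monomials whose degrees $\gamma$ and $\delta$ are positive roots. Then $T(m)^2=0$ and
\[
T(m')T(m)-T(m)T(m')=\begin{cases}T(mm')&\text{if $(\gamma,\delta)=-1$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Put $e=(\gamma,\delta)$. If $e=-1$, then $\gamma+\delta=s_\delta\gamma$ is a positive root, so $T(mm')$ is defined. We apply both sides to $\xi_I$. All terms vanish unless $\beta_I+\gamma+\delta\le\beta_Q$, so assume this inequality. Let $b=(\omega_I,\gamma)$ and $b'=(\omega_I,\delta)$. By \eqref{eq:criterion} we have $b,b'\le1$ and
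\begin{align*}
T(m')T(m)\,\xi_I&=\begin{cases}\xi_I\,mm'&\text{if $(b,b')=(1,1+e)$,}\\0&\text{otherwise,}\end{cases}\\
T(m)T(m')\,\xi_I&=\begin{cases}(-1)^e\,\xi_I\,mm'&\text{if $(b,b')=(1+e,1)$,}\\0&\text{otherwise.}\end{cases}
\end{align*}
If $e>0$, both products vanish. This includes the case $m=m'$. If $e=0$, they are equal. If $e=-1$, their difference is $\xi_I\,mm'$ when $b+b'=1$ and is $0$ otherwise, and this is $T(mm')\xi_I$ by \eqref{eq:criterion}. Finally let $e\le-2$. A nonzero product would give an ideal $I'\supsetneq I$ with $\rk(I'\setminus I)=2+e\le0$, contrary to positivity.
\end{proof}

\subsection{The expansion with arbitrary weights}\label{sec:weights}

Fix an integer $M$ with $|r(u)|\le M$ for all $u$. Let $x_{i,t}$ be commuting indeterminates for $i\in\Gamma$ and $-M\le t\le M$, and let $x_{i,t}=0$ for $|t|>M$. For a convex set $S$ define
\[
G_S=\sum_\pi\prod_{u\in S}x_{c(u),\,r(u)+2\pi(u)},
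\]
summed over all order-preserving maps $\pi:S\to\ZZ$. This is a nonzero polynomial.

\begin{thm}\label{thm:weights}
The content of every ribbon ideal of $Q$ is a root, and
\begin{equation}\label{eq:weights}
G_Q=\sum_{\DD\in\In(Q)}\sgn(\DD)\prod_{I\in\DD}G_I=\sum_{\DD\in\Out(Q)}\sgn(\DD)\prod_{J\in\DD}G_J.
\end{equation}
\end{thm}

\begin{proof}
Let $f_i=T(\xi_i)$. It sends $\xi_I$ to $\xi_{I\cup\{u\}}$ if $Q\setminus I$ has a minimal element $u$ of color $i$, and to $0$ otherwise. Define
\[
g=g_Mg_{M-1}\cdots g_{-M},\qquad g_t=\prod_i(1+x_{i,t}f_i),
\]
where $i$ runs over the colors whose elements $u$ have $r(u)\equiv t\pmod2$. These colors are pairwise nonadjacent by Lemma~\ref{lem:graded}, so the factors of $g_t$ commute.

A term of $g\cdot1$ builds an ideal $I$ by adding each element $u$ at a time $\tau(u)\equiv r(u)\pmod 2$. The only condition is that $\tau$ increases strictly along cover relations. Writing $\tau=r+2\pi$, this says that $\pi$ is order-preserving. Thus
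\begin{equation}\label{eq:g}
g\cdot1=\sum_{I\text{ an ideal}}G_I\,\xi_I.
\end{equation}

Let $\fn$ be the Lie algebra generated by the $f_i$. By Lemma~\ref{lem:bracket}, it has a basis consisting of nonzero operators $T(m)$ whose degrees $\gamma$ are distinct positive roots. Each such $\gamma$ is at most $\beta_Q$, so $(\Lambda,\gamma)\le1$ by \eqref{eq:criterion}. Hence $\fn=\fa\oplus\fb$, where $\fa$ is spanned by the basis elements with $(\Lambda,\gamma)=1$ and $\fb$ by those with $(\Lambda,\gamma)\le0$. Degrees add under brackets. Therefore $\fb$ is a subalgebra, and $\fa$ is abelian because the value $2$ does not occur. By \eqref{eq:criterion}, $\fb$ annihilates the vector $1$, and $\fa$ is spanned by the operators $T(\xi_I)$ for $I$ in some set $\II$ of ribbon ideals.

Extend scalars to $\QQ[x_{i,t}]$. Since $1+x f_i=\exp(xf_i)$ and $\fn$ is nilpotent, the Baker--Campbell--Hausdorff formula shows that $g\in\exp(\fn)$. We claim that
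\[
g=\exp(X)\exp(Y)\qquad\text{for some $X\in\fa$ and $Y\in\fb$.}
\]
Let $\fn_h$ be spanned by the basis elements with $\sum_i\gamma_i\ge h$. Suppose that $g=\exp(X)\exp(Y)\exp(Z)$ with $Z\in\fn_h$, which is true for $h=1$. Write $Z=X'+Y'$ with $X'\in\fa\cap\fn_h$ and $Y'\in\fb\cap\fn_h$. Since $[\fn,\fn_h]\subseteq\fn_{h+1}$, we get $g=\exp(X+X')\exp(Y+Y')\exp(Z')$ with $Z'\in\fn_{h+1}$. The claim follows because $\fn_h=0$ for large $h$.

Write $X=\sum_{I\in\II}y_IT(\xi_I)$. The operators in this sum commute and have square zero, so
\begin{equation}\label{eq:exp}
g\cdot1=\exp(X)\cdot1=\prod_{I\in\II}\bigl(1+y_IT(\xi_I)\bigr)\cdot1.
\end{equation}
By \eqref{eq:linear}, a product of $k$ of these operators sends $1$ to $0$ or to $\pm\xi_K$ for an ideal $K$ of rank $k$. Compare the coefficients of $\xi_I$ in \eqref{eq:g} and \eqref{eq:exp} for a ribbon ideal $I$. Since $G_I\ne0$, we find that $I\in\II$ and $y_I=G_I$. In particular $\beta_I$ is a root.

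Now compare the coefficients of $\xi_Q$. Only inner decompositions $\DD=\{I_1,\dots,I_k\}$ can contribute to \eqref{eq:exp}. By Lemma~\ref{lem:dec}, all partial sums of their contents are contents of ideals. Hence
\[
T(\xi_{I_k})\cdots T(\xi_{I_1})\cdot1=\xi_{I_1}\cdots\xi_{I_k}=\sgn(\DD)\,\xi_Q.
\]
This proves the first equality in \eqref{eq:weights}.

For the second, apply the first to the dual of $Q$, with grading $-r$ and weights $x_{i,-t}$. The polynomials $G_S$ do not change. The signs do not change either, since reversing words is an anti-automorphism of the algebra of the $\xi_i$.
\end{proof}

The hypothesis and the set of entries in this theorem are optimal in the following sense.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item A minuscule heap is positive if and only if each of its nonempty convex subsets has an inner decomposition.
\item In a positive heap, no nonzero polynomial relation among the $G_I$, for the ribbon ideals $I$, holds for all $M$.
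\end{enumerate}
\end{prop}

\begin{proof}
(1) A convex subset $S$ of a positive heap is positive, and it has a decomposition by Theorem~\ref{thm:weights} because $G_S\ne0$. Conversely, a decomposition of $S$ into $k\ge1$ ribbons gives $\rk(S)=k$ by Lemma~\ref{lem:dec}.

(2) Let $H$ be the group generated by the operators $1+xf_i$ with $x\in\mathbb C$. Each $h\in H$ is a specialization of $g$ for large $M$. By \eqref{eq:g}, a relation that holds for all $M$ is satisfied by the coordinates of $h\cdot1$ for all $h\in H$, and hence for all $h$ in the Zariski closure of $H$. This closure is an algebraic group whose Lie algebra contains the $f_i$, so it contains $\exp(\fa)$. But the coordinates of $\exp(X)\cdot1$ at the ribbon ideals are the numbers $y_I$ in \eqref{eq:exp}, which are arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Let $m_i$ be the common value of $r(u)-2d(u)$ on the elements of color $i$. In \eqref{eq:weights} set $x_{i,m_i+2s}=z_i^s$ for $s\ge0$ and $x_{i,t}=0$ for $t<m_i$, and let $M\to\infty$. Since $r(u)+2\pi(u)=m_{c(u)}+2(\pi(u)+d(u))$, the polynomial $G_S$ tends to $\tR_S(z)$.

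If $I$ is an ideal, then $d$ vanishes on its minimal elements. For an order-preserving map $\pi$ on $I$, the conditions $\pi\ge-d_I$ and $\pi\ge0$ are therefore equivalent. Hence $\tR_I=z^{d_I}R_I$ for every ideal, including $I=Q$. This gives \eqref{eq:inner} and \eqref{eq:outer} for positive heaps, and Proposition~\ref{prop:positive} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:forms}}\label{sec:proof2}

Let $Q=P\setminus F$. We use the roots of $P$ and the vectors $\omega_F$ and $\omega_P=\omega_F-\beta_Q$ defined from $P$. Put
\[
\Phi'=\{\alpha\in\Phi:(\omega_F+\omega_P,\alpha)=0\}\qand\Psi=\{\alpha\in\Phi':(\omega_F,\alpha)=1\}.
\]
Let $\gamma$ be the content of a ribbon in an inner decomposition of $Q$. It is a root by Theorem~\ref{thm:weights}. We have $(\omega_F,\gamma)=1$ by \eqref{eq:shift} and $(\beta_Q,\gamma)=2$ by Lemma~\ref{lem:dec}. Thus $(\omega_P,\gamma)=-1$ and $\gamma\in\Psi$. It also follows that $\Delta(\beta_P-\gamma)=0$, so $\gamma$ is the content of a ribbon filter of $Q$. The argument can be reversed. Hence the inner and the outer decompositions have the same sets of contents, and the two polynomials in the theorem differ only in the signs of their variables. We treat the inner one.

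\medskip\noindent\textbf{Step 1: $\Psi$ lies in a finite root system.}
The set $\Phi'$ is stable under the reflections in its elements. Let $\alpha\in\Phi'$ be positive. Lemma~\ref{lem:hooks}, applied to $F$ and to $P$, gives
\[
-1\le(\omega_F,\alpha)=-(\omega_P,\alpha)\le1,
\]
and it shows that this number is nonzero only if $\alpha$ is a hook of $F$ or of $P$. So $(\omega_F,\alpha)\in\{0,\pm1\}$ for all $\alpha\in\Phi'$, and $\Psi$ is finite.

Let $\Theta$ be the set of roots in $\Phi'$ that are not orthogonal to all of $\Psi$. If $\alpha\in\Theta$ and $\pm\alpha\notin\Psi$, then $(\omega_F,\alpha)=0$, so $s_\alpha$ preserves $\Psi$. Then $\alpha$ is proportional to the nonzero vector $\gamma-s_\alpha\gamma$ for some $\gamma\in\Psi$. Hence $\Theta$ is finite and lies in the span of $\Psi$. Conversely, a root of $\Phi'$ in this span is not orthogonal to itself, so it belongs to $\Theta$. Therefore $\Theta$ is stable under its own reflections.

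Let $\Theta_1,\dots,\Theta_l$ be the connected components of $\Theta$ for the relation of being nonorthogonal. On the real span of $\Theta_j$ consider the symmetric operator $Cx=\sum_{\alpha\in\Theta_j}(x,\alpha)\alpha$. It commutes with $s_\gamma$ for $\gamma\in\Theta_j$. Hence $C\gamma=\kappa_\gamma\gamma$, where $2\kappa_\gamma=\sum_\alpha(\gamma,\alpha)^2>0$. By symmetry and connectedness, $\kappa_\gamma$ is a constant $\kappa$. So $C$ is multiplication by $\kappa$ and $\kappa(x,x)=\sum_\alpha(x,\alpha)^2$, which vanishes only if $Cx=0$. The form is thus positive definite on this span, and $\Theta_j$ is an irreducible root system of type $A$, $D$ or $E$.

Let $\varpi_j$ be the vector in the span of $\Theta_j$ with $(\varpi_j,\alpha)=(\omega_F,\alpha)$ for all $\alpha\in\Theta_j$. Since $\Theta_j$ meets $\Psi$, it is a nonzero minuscule weight of $\Theta_j$.

\medskip\noindent\textbf{Step 2: the root system $\Theta$ is irreducible.}
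Since $Q$ has a decomposition, $\beta_Q$ is in the span of $\Theta$. From $(\beta_Q,\alpha)=2(\omega_F,\alpha)$ for $\alpha\in\Theta$ we get $\beta_Q=2\varpi_1+\dots+2\varpi_l$. A \emph{frame} of $\Theta_j$ is a set of pairwise orthogonal roots in $\Psi\cap\Theta_j$ with sum $2\varpi_j$. It is \emph{proper} if all its roots are contents of ribbon ideals of $Q$. Identifying ideals with their contents, the inner decompositions of $Q$ are the unions of one proper frame from each $\Theta_j$.

By Lemma~\ref{lem:dec}, $2\varpi_j$ is the content of a nonempty ideal $Q_j$ of $Q$. A proper frame of $\Theta_j$ is an inner decomposition of $Q_j$. Conversely, an inner decomposition of $Q_j$, together with proper frames of the other components, forms an inner decomposition of $Q$. It is therefore a proper frame of $\Theta_j$. Theorem~\ref{thm:main} now gives
\[
z^dR_Q=\pm\prod_{j=1}^lz^{d_{Q_j}}R_{Q_j}.
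\]
Comparing the lowest terms, we see that the sum of $d$ over the elements of color $i$ in $Q$ equals the total of the corresponding sums for the $Q_j$. We have $n_i(Q)=\sum_jn_i(Q_j)$, each $Q_j$ contains the lowest $n_i(Q_j)$ elements of color $i$, and $d$ increases strictly along these elements. This is possible only if each color occurs in just one $Q_j$. So the $Q_j$ are disjoint ideals with union $Q$. Since $Q$ is connected, $l=1$.

\medskip\noindent\textbf{Step 3: identifying the form.}
The product of the reflections in a frame sends $\varpi_1$ to $-\varpi_1$. By the list of minuscule weights \cite{Green}, those that are conjugate to their negatives are the middle weight of $A_{2k-1}$, the half-spin weights of $D_{2k}$, the vector weight of $D_m$, and the minuscule weight of $E_7$. Their frames have $k$, $k$, $2$ and $3$ elements respectively.

Invert the variables $\xi_i$ and choose a monomial $m_\gamma$ of degree $\gamma$ for each $\gamma\in\Psi$. Put $y_\gamma=\pm Y_I$ if $\xi_I=\pm m_\gamma$ for a ribbon ideal $I$, and $y_\gamma=0$ if there is no such ideal. Then
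\begin{equation}\label{eq:frames}
\Bigl(\sum_{\DD\in\In(Q)}\sgn(\DD)\prod_{I\in\DD}Y_I\Bigr)\xi_Q=\sum_{B\text{ a frame}}\ \prod_{\gamma\in B}y_\gamma m_\gamma.
\end{equation}
The group of monomials with degree in $\ZZ\Theta$ is generated by $-1$ and one monomial for each simple root of $\Theta$. Its only relations say that $-1$ is a central involution and that two generators commute or anticommute according to the parity of the inner product. So this group depends only on $\Theta$, and we may compute the right-hand side of \eqref{eq:frames} in any model of it.

For a half-spin weight, take $\Theta=\{\pm e_i\pm e_j:1\le i<j\le2k\}$ and $\Psi=\{e_i+e_j\}$. A model is given by the monomials of even total degree in invertible, pairwise anticommuting variables $\theta_1,\dots,\theta_{2k}$. Take $m_{e_i+e_j}=\theta_i\theta_j$ for $i<j$. The frames are the perfect matchings, and the sum is $\Pf(y_{e_i+e_j})\,\theta_1\cdots\theta_{2k}$.

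The case $A_{2k-1}$ is the subsystem with $\Psi=\{e_i+e_j:i\le k<j\}$, and the same computation gives a determinant up to sign. For the vector weight of $D_m$ the frames are the pairs $\{e_1+e_j,e_1-e_j\}$, which gives the quadratic form. For $E_7$ the set $\Psi$ has $27$ roots and $45$ frames, and we obtain one fixed cubic form up to the signs of its variables. This is the Cartan cubic, written with the signs of \cite{FrenkelKac}. \qed

\begin{remark}
All four forms occur with no variable set to zero. Take $F=\emptyset$ and let $P$ be the minuscule poset of the corresponding weight: a square, a shifted staircase, a double-tailed diamond, or the $27$-element poset of type $E_7$.
\end{remark}

\section{Proof of Theorem~\ref{thm:pleasant}}\label{sec:pleasant}

We need the hook length formula of Naruse and Okada in the form \eqref{eq:MPP}. In \cite[Theorem 1.2]{NO} it is stated with excited peaks instead of pleasant diagrams, so we include a direct proof. It uses the piecewise-linear reflections of Pak's proof of the hook length formula \cite{Pak}.

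\begin{prop}\label{prop:hook}
For an ideal $F$ of a $d$-complete poset $P$,
\[
R_{P\setminus F}(z)=\sum_{S\in\PP(P/F)}\prod_{v\in S}\frac{z^{h_P(v)}}{1-z^{h_P(v)}}.
\]
\end{prop}

\begin{proof}
Both sides are $1$ if $P$ is empty. Let $u$ be a maximal element of $P$, of color $i$, and let $P'=P\setminus\{u\}$. Let $s_i$ act on series by $z^\gamma\mapsto z^{s_i\gamma}$. We show that both sides satisfy the following recurrence. If $F$ has no maximal element of color $i$, then
\begin{equation}\label{eq:rec1}
A(P,F)=\frac{s_iA(P',F)}{1-z_i}.
\end{equation}
If $F$ has a maximal element $f$ of color $i$ and $F'=F\setminus\{f\}$, then
\begin{equation}\label{eq:rec2}
A(P,F)=s_iA(P',F')+\frac{z_i}{1-z_i}\,s_iA(P',F),
\end{equation}
where $A(P',F)=0$ if $f=u$.

Consider the right-hand side of the proposition. We have $h_P(u)=\alpha_i$ and $h_P(v)=s_ih_{P'}(v)$ for $v\ne u$. A map $\varphi$ defining an excited diagram can send only a maximal element of color $i$ to $u$. If there is none, then $S$ is pleasant if and only if $S\setminus\{u\}\in\PP(P'/F)$, which gives \eqref{eq:rec1}. In the other case the same criterion holds for sets $S$ containing $u$. There are no such pleasant sets if $f=u$, since $F$ then contains every element of color $i$. A set $S$ not containing $u$ is pleasant if and only if $S\in\PP(P'/F')$. Indeed, all neighbors of $u$ lie below it, so each map $\varphi:F'\to P'$ extends by $\varphi(f)=u$. This gives \eqref{eq:rec2}.

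The left-hand side counts the RPPs $\pi$ of $P$ that vanish on $F$. Let $u_1<\dots<u_m=u$ be the elements of color $i$, and fix the values of an RPP $\pi$ on all other elements. For $j<m$, let $b_j\le l_{j+1}$ be its values on the two neighbors between $u_j$ and $u_{j+1}$. By (H3) there is at most one neighbor below $u_1$. Let $l_1$ be the value there, or $0$ if there is none. The remaining values range independently over $l_j\le\pi(u_j)\le b_j$ for $j<m$ and $\pi(u)\ge l_m$. Define $\pi'$ on $P'$ by changing $\pi(u_j)$ to $l_j+b_j-\pi(u_j)$ for $j<m$, and put $n=\pi(u)-l_m$. Then $\pi\mapsto(\pi',n)$ is a bijection $\RPP(P)\to\RPP(P')\times\NN$. We have
\[
\sum_{j\le m}\pi(u_j)=n-\sum_{j<m}\pi'(u_j)+\sum_{v\text{ a neighbor of }u}\pi'(v),
\]
which says that $z^\pi=z_i^n\,s_i(z^{\pi'})$.

Suppose that $F$ has no maximal element of color $i$. Each $u_j\in F$ then lies below an element of $F$ of another color. So $\pi$ vanishes on $F$ if and only if $\pi'$ does, which gives \eqref{eq:rec1}.

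Now let $f=u_j$ be maximal in $F$. The previous case applies to $F'$, and $l_j=0$ when $\pi$ vanishes on $F'$. If $j=m$, then $R_{P\setminus F}=(1-z_i)R_{P\setminus F'}$, which is \eqref{eq:rec2}. If $j<m$, fix all values except $\pi(f)$ and use the identity
\[
1=(1-z_i)(1+z_i+\dots+z_i^{b_j})+z_i\cdot z_i^{b_j}.
\]
The left-hand side is the contribution of $\pi(f)=0$, the geometric sum is that of all values of $\pi(f)$, and the last factor $z_i^{b_j}$ is that of $\pi'(f)=0$. Summing over the other values, with $\pi=0$ on $F'$, gives \eqref{eq:rec2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pleasant}]
Let $0<t<1$ and substitute $z=t^a$. Let $J$ be a filter of $P$ and $\pi\in\RPP(J)$. By \eqref{eq:linear} and Proposition~\ref{prop:positive}, the exponent of $t$ in $z^\pi$ is
\[
\sum_{j\ge1}\rk\bigl(\{u\in J:\pi(u)\ge j\}\bigr)\ge\max\pi.
\]
So $R_J(t^a)$ converges. Now let $J$ be a ribbon filter of $Q$ and let $D=\max d$. Adding $D$ to all values of $\pi$ multiplies $z^\pi$ by $t^D$. Hence, at $z=t^a$,
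\begin{equation}\label{eq:squeeze}
R_J\le z^{-d_J}\tR_J\le t^{-D}R_J.
\end{equation}
All series in \eqref{eq:outer} thus converge absolutely, and the identity holds at $z=t^a$.

By \eqref{eq:count} we have $a_i=-(\omega_P,\alpha_i)$ for each color $i$ of $P$. Lemma~\ref{lem:hooks} shows that every monomial $z^{h_P(v)}$ becomes $t$. Proposition~\ref{prop:hook} therefore gives
\begin{equation}\label{eq:hilbert}
R_{P\setminus F}(t^a)=\sum_{S\in\PP(P/F)}\Bigl(\frac t{1-t}\Bigr)^{|S|}.
\end{equation}
At $t=1/2$ this equals $p(P/F)$, and \eqref{eq:outer} becomes \eqref{eq:p}.

The largest pleasant diagrams are the complements of the excited diagrams. By \eqref{eq:hilbert}, $(1-t)^{|J|}R_J(t^a)$ tends to $e(P/(P\setminus J))$ as $t\to1$, for every filter $J$. By \eqref{eq:squeeze}, the same holds for $\tR_J$ when $J$ is a ribbon. Multiplying \eqref{eq:outer} by $(1-t)^{|Q|}$ and letting $t\to1$ gives \eqref{eq:e}.
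\end{proof}

\section{A Pfaffian formula for shifted skew shapes}\label{sec:shifted}

In this section we make Theorem~\ref{thm:main} explicit for the diagrams of Example~\ref{ex:shapes}. The results are counterparts for RPPs of the rim ribbon identities in \cite{LP,Hamel,FK}. On a shifted or ordinary skew shape, one depth function assigns to a cell $u$ the number of cells of the shape that precede $u$ on its diagonal.

For a strict partition $\nu$, let $\nu^+$ be its set of parts, with $0$ adjoined if the number of parts is odd. This is a bijection from the strict partitions to the subsets of $\NN$ of even size. Let $\mu\subseteq\lambda$ be strict partitions and let $U=\lambda^+\sd\mu^+$ be the symmetric difference. For $i<j$ in $U$ define $\mu_{ij}$ and $\lambda_{ij}$ by
\[
\mu_{ij}^+=\mu^+\sd\{i,j\}\qand\lambda_{ij}^+=\lambda^+\sd\{i,j\}.
\]
In the next formula an entry is $0$ unless the partition $\mu_{ij}$ or $\lambda_{ij}$ in it lies between $\mu$ and $\lambda$.

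\begin{cor}\label{cor:shifted}
For every shifted skew shape $\lm$ and every depth function $d$,
\[
z^dR_\lm(z)=\Pf\Bigl(z^{d_{\mu_{ij}/\mu}}R_{\mu_{ij}/\mu}(z)\Bigr)_{i<j\text{ in }U}=\Pf\Bigl(\tR_{\lambda/\lambda_{ij}}(z)\Bigr)_{i<j\text{ in }U}.
\]
\end{cor}

\begin{proof}
With orthonormal vectors $e_0,e_1,\dots$, take $\alpha_0=e_1+e_0$, $\alpha_{0'}=e_1-e_0$ and $\alpha_i=e_{i+1}-e_i$ for $i\ge1$. Adding a cell of color $0$ to $\nu$ inserts $0$ and $1$ into $\nu^+$. A cell of color $0'$ replaces $0$ by $1$, and a cell of color $i\ge1$ replaces $i$ by $i+1$. Hence the content of $\nu$ is $\sum_{i\in\nu^+}e_i$. So $\beta_\lm$ has coordinates $\pm1$ on $U$ and $0$ elsewhere, and $|U|=2k$ for $k=\rk(\lm)$. A decomposition consists of $k$ ribbons, each of which has two nonzero coordinates. The decompositions therefore correspond to the perfect matchings of $U$ all of whose entries are nonzero.

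It remains to compare the signs. Let $\theta_0,\theta_1,\dots$ anticommute in pairs and satisfy $\theta_i^2=1$. For a finite set $B$, let $\theta_B$ be the product of the $\theta_i$, $i\in B$, in increasing order. The map $\xi_0,\xi_{0'}\mapsto\theta_0\theta_1$ and $\xi_i\mapsto\theta_i\theta_{i+1}$ respects the relations among the $\xi_i$. Adding one cell at a time, we see that it sends $\xi_{\nu'/\nu}$ to $\theta_{\nu^+}^{-1}\theta_{\nu'^+}$.

Put $\eta_i=(-1)^{|\{j\in\mu^+:\,j>i\}|}\theta_i$, and define $\eta_B$ in the same way as $\theta_B$. Then $\theta_{\mu^+}\eta_B=\theta_{\mu^+\sd B}$. Thus $\xi_{\mu_{ij}/\mu}\mapsto\eta_i\eta_j$ and $\xi_\lm\mapsto\eta_U$. Since the $\eta_i$ anticommute, the sign of an inner decomposition is the sign of its matching. For outer decompositions, define $\eta_i$ with $\lambda^+$ in place of $\mu^+$. Then $\xi_{\lambda/\lambda_{ij}}\mapsto(\eta_i\eta_j)^{-1}$ and $\xi_\lm\mapsto\eta_U^{-1}$, with the same conclusion.
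\end{proof}

\begin{exam}
For the shifted shape $(4,3,1)/(2)$ we have $U=\{1,2,3,4\}$, and $\mu_{12}=(1)$ does not contain $\mu$. With all $z_i=q$, the first Pfaffian reads
\[
q^2R_{(4,3,1)/(2)}=q\,R_{(4,2,1)/(2)}\,R_{(3)/(2)}-q\,R_{(3,2,1)/(2)}\,R_{(4)/(2)}.
\]
\end{exam}

An ordinary skew shape $\lm$ with at most $\ell$ rows becomes a shifted skew shape when $(\ell,\ell-1,\dots,1)$ is added to both partitions. Then $U$ consists of $k$ elements $s_1,\dots,s_k$ that come from $\mu$ and $k$ elements $t_1,\dots,t_k$ that come from $\lambda$. Since $\mu\subseteq\lambda$, they can be labeled so that $s_i<t_i$ and the pairs $\{s_i,t_i\}$ do not cross. A matching with nonzero entries pairs each $s_i$ with a larger $t_{\sigma(i)}$, and its sign is $\sgn(\sigma)$. So both Pfaffians become determinants:
\begin{equation}\label{eq:det}
z^dR_\lm=\det\bigl(z^{d_{I_{ij}}}R_{I_{ij}}\bigr)_{i,j=1}^k=\det\bigl(\tR_{J_{ij}}\bigr)_{i,j=1}^k.
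\end{equation}
Here $I_{ij}$ and $J_{ij}$ are the inner and the outer border strip of size $t_j-s_i$ given by the pair $\{s_i,t_j\}$, and an entry is $0$ if $\lm$ contains no such strip. This case also follows from the identities in \cite{FK,AY1}.

We finish by recovering Theorem~\ref{thm:HKYY}. Let $\lm=\delta_{n+2k}/\delta_n$ and $\ell=n+2k-1$. Then $s_i=2k+1-2i$ and $t_j=2(n+k+j-1)$. The strip $J_{ij}$ joins two corners of $\delta_{n+2k}$ and is a translate of $Z_{n+i+j-2}$. Take the depth function
\[
d(x,y)=\lfloor(x+y-n-1)/2\rfloor.
\]
It is constant on each $J_{ij}$, so $\tR_{J_{ij}}=R_{J_{ij}}$. The cells of depth $m$ form two antidiagonals. One has $n+2m$ cells, whose colors have $a_i=-1$. The other has $n+2m+1$ cells, whose colors have $a_i=1$. Hence
\[
\sum_ud(u)=\sum_{m=0}^{k-1}m(2n+4m+1)=\frac{k(k-1)(6n+8k-1)}6\qand N=\sum_{m=0}^{k-1}m=\binom k2.
\]
The numbers $a_i$ on $J_{ij}$ agree with those of $Z_{n+i+j-2}$. By \eqref{eq:hilbert}, the substitutions $z=2^{-a}$ and $z_i=q$ in the second determinant of \eqref{eq:det} give the two formulas of Theorem~\ref{thm:HKYY}.

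\begin{exam}\label{ex:pleasant}
Let $\lm=(3,3)/(1)$, so that $p(\lm)=48$. The outer strips are $(3,3)/\nu$ for $\nu=(2),(3,2),(3),(2,2)$, and they have $32$, $2$, $8$ and $4$ pleasant diagrams. The determinant of these numbers is $32\cdot2-8\cdot4=32$, and $48/32$ is not a power of $2$. So the first formula of Theorem~\ref{thm:HKYY} does not extend literally to this shape. Let $d$ be $1$ on the cell $(2,3)$ and $0$ elsewhere. Then $N=1$, the factors $\tR_J(2^{-a})$ are $16$, $2$, $4$ and $2$, and \eqref{eq:p} gives $2(16\cdot2-4\cdot2)=48$.
\end{exam}

\end{document}
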